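# High field muon site and sense of the weak ferromagnetic canting in LaMnO₃

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reanalyze the published muon spin rotation results on twinned LaMnO₃ by means of symmetry and explicit bounds on the dipolar sums. The O–Mu–O centre proposed for the 0.954 T line is excluded: it gives three groups of lines in an applied field, whereas two are reported. The doublet requires a field component above 0.45 T perpendicular to the Mn moments, which no isotropic contact term can supply. If the field lies within 4° of a pseudocubic axis, simple steric limits leave one pocket, on the inner side of the bent equatorial Mn–O–Mn bond. The upward shift of the 0.631 T line then gives the sense of the weak ferromagnetism: each Mn moment tilts out of its layer towards its long Jahn–Teller bond.

## I. INTRODUCTION

LaMnO₃ consists of ferromagnetic layers stacked antiferromagnetically, with a small canting normal to the layers. Implanted muons see two internal fields. Their interpretation requires the stopping sites, and only one of these is agreed upon.

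The low field site lies in the La–O mirror plane, as Holzschuh *et al.* [1] found in the orthoferrites. For the high field site there are two proposals.

- Heffner *et al.* [2] matched the field magnitude in polycrystals with a muon near an equatorial oxygen. They neglected the contact field, and noted that a firmer assignment needed the field direction.
- Cestelli Guidi *et al.* [3] measured a twinned single crystal. They proposed an O–Mu–O centre, $\mathcal C$, in the middle of the Mn plaquette, with a contact field of 0.51 T. Later work on titanates takes this study as its reference case [4].

Ref. [3] also estimated the size of the canting, but not its sense relative to the lattice. That sense has been measured in FeF₃, FeBO₃ and HoFeO₃ [5–7], and Moskvin has discussed muons as a probe of it in orthoferrites [5]. For LaMnO₃ we know of calculations of the canting [8], but of no determination of its sense from data.

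We obtain two results. The first settles the high field site against $\mathcal C$, using the single crystal data themselves. The surviving position is close to that of Ref. [2]. What is new is the exclusion of the alternatives, with the contact field left free. The second result is the sense of the canting.

Sec. II states the model and the input, Sec. III gives the results, and Sec. IV discusses their limits. The appendices contain the estimates. We use the spectra as described in Ref. [3] and have not refitted them. All new numbers are hand evaluations of the formulas below.

## II. MODEL AND EXPERIMENTAL INPUT

### A. LaMnO₃

We use the 1.4 K structure [9] in the *Pbnm* setting, with $a=5.5333$, $b=5.7461$ and $c=7.6637$ Å. Ref. [3] calls the longer in-plane axis $a$. The positions are

| Mn | La | O1 (apical) | O2 (equatorial) |
|---|---|---|---|
| (½, 0, 0) | (−0.0095, 0.0513, ¼) | (0.0777, 0.4849, ¼) | (0.7227, 0.3085, 0.0408) |

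The moment is $3.87\,\mu_B$ along $b$, and the weak moment is along $c$. The magnetic point group is $m'm'm$.

Cartesian coordinates $x,y,z$ have their origin at the listed Mn ion, Mn₀, whose moment we take along $+b$. Lengths are in Å and fields in tesla unless stated otherwise. With $\epsilon_n=\pm1$ on alternate layers,

$$\mathbf B_{dip}=m\,\nabla\partial_y\sum_n\frac{\epsilon_n}{|\mathbf r-\mathbf R_n|},\qquad m=3.589\ \mathrm{T\,Å^3}. \tag{1}$$

As in Ref. [3], the lattice is rigid, the canting is neglected in Eq. (1), and the contact coupling is isotropic. The contact field is therefore parallel to $b$ and vanishes in the mirror planes. Elsewhere we leave its magnitude arbitrary. Thus **the components $B_a$ and $B_c$ are purely dipolar.**

Where indicated, we assume the following limits on the distance of the muon from the unrelaxed ions:

- **(S1)** at least 2.0 Å from Mn;
- **(S2)** at least 2.1 Å from La;
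- **(S3)** between 1.0 and 1.2 Å from the nearest oxygen.

The last brackets the value of 1.1 Å adopted in Ref. [3].

### B. The μSR data

The crystal of Ref. [3] contains six twin families. The applied field had direction cosines $(n_1,n_2,n_3)=(0.74,0.51,0.43)$ with the pseudocubic axes. We use two findings.

**(D1)** The field $B_1=0.631$ T, extrapolated to zero temperature, belongs to a mirror plane site. Its line shifts only upwards in an applied field, so $\mathbf B_1$ is parallel to the weak moment.

**(D2)** The line with $B_2=0.954$ T splits into two groups, on opposite sides of its zero field position.

## III. RESULTS

### A. The muon sites

Consider any muon state, including its lattice distortion and hyperfine couplings. By the symmetry $m'm'm$, its replicas in one domain see the fields $(\pm B_a,\pm B_b,B_c)$. Define

$$e_{1,2}=\frac{B_b\pm B_a}{\sqrt2B},\qquad e_3=\frac{B_c}{B},$$

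with $c$ oriented along the weak moment. The replicas exchange $e_1$ and $e_2$ or reverse both. The twin with $a$ and $b$ interchanged reverses one of them.

In a saturating field $B_0$ the lines therefore lie at

$$\sqrt{B^2+B_0^2+2BB_0\,p},\qquad p=\pm e_1n_i\pm e_2n_j+e_3n_k, \tag{2}$$

where $(i,j,k)$ runs over the permutations of $(1,2,3)$. The positions do not depend on the twin populations. We neglect the twin misorientations due to orthorhombic strain, about 2°, and the small effect of $B_0$ on the spin directions.

#### 1. Low field muon site

In the mirror plane $z=c/4$ only $B_c$ survives. With $X=2\pi x/a$ and $Y=2\pi y/b$, Appendix A gives

$$\begin{aligned}B_c={}&(0.604\cos X+0.013\cos3X)\sin Y\\&+(0.188+0.059\cos2X)\sin2Y+0.048\cos X\sin3Y+\delta,\end{aligned}\tag{3}$$

where $|\delta|<0.02$.

The site of Ref. [3] is offset from a Mn column by 0.35 Å along $a$ and 0.64 Å along $b$. There Eq. (3) gives $|B_c|\simeq0.63$ T. Since $B_c$ is odd in $y$, its magnitude cannot distinguish $y>0$ from $y<0$.

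The La ions do distinguish them. The point $(0.35,0.64)$ is 2.39 Å from the nearest La, while $(0.35,-0.64)$ is only 1.96 Å from it. This asymmetry holds throughout the plane.

**Result 1.** *Every point of the mirror plane with $B_c\le-0.625$ T lies within 2.1 Å of a La ion. Under (S2), the low field muon therefore sees $B_c=+0.631$ T.*

The proof is in Appendix B. It needs neither the exact position of the muon nor its bond length.

#### 2. High field muon site

At $\mathcal C$ the field is along $b$, so $e_1=e_2=1/\sqrt2$ and $e_3=0$. Eq. (2) then gives

$$p=\pm0.88,\ \pm0.83,\ \pm0.66,\qquad \pm0.22,\ \pm0.16,\ \pm0.06 .$$

The last six lines form a central group, which holds half of these muons for equal twin populations. Geometry cannot hide this group. Its local fields are nearly normal to the beam, so it precesses with almost the full amplitude in the counters along the beam. This contradicts (D2).

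A field along an in-plane pseudocubic axis gives instead $p=\pm0.74,\pm0.51,\pm0.43$, the reported doublet. Ref. [3] does infer such an axis from the spectrum, but then identifies it with the moment direction. The two are 45° apart.

To allow for imperfect alignment, we first read (D2) only as saying that lines occur on both sides and that none has $|p|<0.2$. The latter window is about a third of the distance between the two groups.

**Result 2.** *Under this reading, $\mathbf B_2$ is within 16.7° of an in-plane pseudocubic axis, and $|B_a|>0.45$ T. The muon is less than 1.6 Å from an in-plane Mn–Mn bond axis. Site $\mathcal C$ is excluded for any contact field.*

*Proof.* Let $\alpha\ge\beta\ge\gamma$ be the moduli of $e_1,e_2,e_3$. Each of the six numbers

$$\alpha n_i-\beta n_j-\gamma n_k$$

equals $\pm p$ for some line, and so has modulus at least 0.2.

Since $(\beta+\gamma)/2\le\min(\alpha,1/\sqrt3)$, the two numbers with $i=1$ have mean at least $-(n_2+n_3-n_1)/\sqrt3>-0.12$. One of them is therefore at least $+0.2$.

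Exchanging $n_1$ with $n_2$, or $n_2$ with $n_3$, changes a number by at most $0.23\sqrt2<0.4$. Such a step cannot cross the empty window. These exchanges connect all six numbers, so all are at least 0.2.

Put $\alpha=\cos\chi$. As $\beta\ge\gamma$, we have $0.74\beta+0.51\gamma\ge0.74\sin\chi$. Hence

$$0.43\cos\chi-0.74\sin\chi\ge0.2,$$

which gives $\chi<16.7^\circ$. The dominant component is not $e_3$, since all $p$ would then have the same sign. Consequently $|B_a|\ge0.954\sin28.3^\circ>0.45$ T.

Appendix A shows that $|B_a|<0.45$ T at 1.6 Å or more from the bond axes. It also shows that $B_a$ vanishes at $\mathcal C$, and on all the symmetry lines considered in Ref. [3]. ∎

Moderate relaxation does not rescue $\mathcal C$. Displacing a neighbouring Mn at distance $R$ by $\eta$ produces $|B_a|\le3m\eta/(R-\eta)^4$. For $\eta=0.2$ Å the four neighbours give less than 0.19 T. Point moments of $0.1\,\mu_B$ along $b$ on two oxygens at 1.2 Å add less than 0.17 T. The sum still falls short of 0.45 T.

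We now locate the muon. Take the bond from Mn₀ to the Mn at $(a/2,b/2,0)$, of length $L=2\lambda=3.9886$ Å. Measure $u,v,z$ from its midpoint, with

$$\hat u=(\cos\varphi,\sin\varphi,0),\qquad \hat v=(-\sin\varphi,\cos\varphi,0),\qquad\tan\varphi=b/a .$$

Write $\rho^2=v^2+z^2$. The bridging oxygen is at $(u,v,z)=(0.137,0.342,0.313)$. A field within 4° of a pseudocubic axis has $0.625\le|B_a|\le0.72$ T.

**Result 3.** *Assume (S1)–(S3). Up to space group operations:*

*(a) If $|B_a|\ge0.625$ T, the muon is bound to the bridging oxygen. It lies on the opposite side of the Mn–Mn axis from that oxygen, with $\rho<0.87$ Å.*

*(b) If also $|B_a|\le0.72$ T, it lies in the pocket*

$$|u|<0.2,\qquad -0.86<v<-0.60,\qquad -0.44<z<0.31 . \tag{4}$$

The proof is in Appendix B. It uses only $B_a$, so the other two components provide a check. Two points in the pocket give:

| $(u,v,z)$ | $\mathbf B_{dip}$ along $(a,b,c)$, T | contact field needed, T | angle of total field from the axis | μ–O, Å |
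|---|---|---|---|---|
| (0, −0.80, 0) | (0.67, 0.59, 0) | 0.08 | below 1° | 1.19 |
| (0, −0.74, 0) | (0.73, 0.61, 0) | below 0.01 | 5.5° | 1.13 |

Both satisfy (S1)–(S3), and the first also satisfies the hypothesis of (b). We call it $\mathcal E$. Its fractional coordinates are $(0.854,0.153,0)$. A replica of the candidate $(0.38,0.34,0)$ of Ref. [2] lies 0.15 Å away.

### B. Weak ferromagnetic canting

By Result 1, $\mathbf B_1$ points along $+c$ when the moment of Mn₀ points along $+b$. By (D1), the weak moment points the same way. The long Mn–O bond of Mn₀ has direction

$$\mathbf w=(0.565,\,0.813,\,0.143),$$

so $w_bw_c>0$.

**Result 4.** *Under (D1) and (S2), the moment $\boldsymbol\mu$ of Mn₀ has $\mu_b\mu_c>0$. By symmetry, every Mn moment tilts out of its layer in the same sense as its own long Mn–O bond.*

This fixes the sign of the effective Dzyaloshinskii coupling. To relate it to microscopic parameters, let Mn₁ be the ion directly above Mn₀. Take the bond energy $J\,\mathbf S_0\cdot\mathbf S_1+\mathbf D\cdot(\mathbf S_0\times\mathbf S_1)$, with $J>0$, and the single ion energy $-K(\mathbf w\cdot\mathbf S)^2$.

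To lowest order in $D/J$ and $K/J$, the energy per ion at canting angle $\theta$ is

$$2S^2\left[J\theta^2+(D_a-Kw_bw_c)\theta\right].$$

Its minimum is at

$$\theta=\frac{0.117K-D_a}{2J}. \tag{5}$$

Result 4 says that $\theta>0$, hence $D_a<0.117K$. If the canting exceeds the single ion value $0.058K/J$, then $D_a$ is itself negative.

## IV. DISCUSSION AND CONCLUSIONS

The results do not all rest on the same assumptions.

**The exclusion of $\mathcal C$** is the most secure. It uses no steric limit, and requires only the reported doublet and the reported six twin families. A field along the moments could give a doublet only if the three families with $b$ nearly normal to the applied field were missing.

**The sense of the canting** depends on the muon avoiding La. It is not very sensitive to the field scale. On the line $x=0$, even a wrong-sign field reduced to 0.50 T places the muon no more than about 2.2 Å from La, against 2.39 Å at the accepted position. We did not infer the sign from the coordinates printed in Ref. [3], which does not list the La and O positions in its setting.

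**The pocket of Eq. (4)** is the most dependent on the model. The 4° tolerance is our quantitative reading of the alignment found in Ref. [3], not a measured error. Lattice relaxation may change dipolar fields by about 10% [2], which is comparable with this tolerance. A larger $|B_a|$ leaves Result 3(a) intact but lets the muon move around the inner side of the bond. For a smaller one we have only Result 2.

A further spectrum would test the assignment directly. With the applied field along a pseudocubic axis, Eq. (2) gives $p=0,\pm1$ for $\mathcal E$ and $p=0,\pm0.71$ for $\mathcal C$. For an internal field of 100 mT the outer lines are separated by 27 and 19 MHz respectively.

The critical exponents of Ref. [3] rely only on the proportionality of the local fields to the Mn moments. They are neither affected nor improved by our analysis.

In conclusion, both muon states can be described as ordinary muon–oxygen bonds, 0.7–0.8 Å from a Mn–Mn axis and opposite the displaced oxygen. Neither an O–Mu–O centre nor a large contact field is needed. The low field line also identifies which antiferromagnetic domain a field along $c$ selects, as is required to compare the sign of any time-reversal-odd response with theory.

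## APPENDIX A: DIPOLAR SUMS

We use the standard summations by planes and by rows [10]. Let $d=c/2$, $A=ab/2$, and $\mathbf G=2\pi(h/a,k/b,0)$ with $h+k$ even.

### 1. Mirror plane

Apart from a term independent of $x$ and $y$, one layer contributes

$$\frac{2\pi}{A}\sum_{\mathbf G\ne0}\frac{e^{-G|z|}}{G}\cos(\mathbf G\cdot\mathbf r)$$

to the sum in Eq. (1). Adding the alternating layers gives

$$B_c(x,y,d/2)=\frac{2\pi m}{A}\sum_{\mathbf G\ne0}\frac{G_y\sin(\mathbf G\cdot\mathbf r)}{\cosh(Gd/2)} .$$

Eq. (3) lists the five largest terms. The next amplitudes are 0.0057, 0.0043, 0.0039, 0.0016 and 0.0014 T. The exponentially decreasing rest totals less than 0.002 T.

### 2. Two ions bound the whole lattice

An ion at relative position $(x,y,z)$ contributes $3m\epsilon_nxy/r^5$ to $B_a$. Reflection symmetry of the Mn lattice makes $B_a$ odd about each wall of the box

$$0<x<a/2,\qquad 0<y<b/2,\qquad |z|<d/2 .$$

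Thus $B_a=0$ on the walls, which contain $\mathcal C$ and the symmetry lines of Ref. [3]. Copies of this box fill the crystal. Each contains one equatorial oxygen, and all are equivalent under *Pbnm*.

Only two Mn ions touch the box. Let $\Pi\ge0$ be their contribution to $B_a$. The difference $\Delta=\Pi-B_a$ is harmonic on the closed box and nonnegative on its walls. The maximum principle gives $\Delta\ge0$.

Near either ion, $B_a$ is a nonnegative singular term plus a regular term that vanishes at the ion. The same principle then gives $B_a\ge0$. Hence

$$0\le B_a\le\Pi . \tag{A1}$$

Put $U_{1,2}=\lambda\pm u$ and $r_i^2=U_i^2+\rho^2$. Then

$$\Pi=\kappa\sum_{i=1}^2\frac{U_i^2-V_i^2}{r_i^5},\qquad V_{1,2}=v\sin2\varphi\mp U_{1,2}\cos2\varphi, \tag{A2}$$

with $\kappa=3m/(2\sin2\varphi)=5.387$ and $\cos2\varphi=-0.0377$.

Let $F(U,\rho)=U^2/(U^2+\rho^2)^{5/2}$, and label the ions so that $U_1\le\lambda\le U_2$. The function $F$ decreases with $\rho$. In $U$ it has its maximum, $0.186/\rho^3$, at $U=0.82\rho$. For $\rho\ge1.6$, therefore,

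$$\Pi\le\kappa\left[0.186/1.6^3+F(\lambda,1.6)\right]<0.45,$$

as used in Result 2.

Under (S1), and for $\rho\ge\rho_0$ with $\rho_0=1.14$ or $1.25$, put $U_0=(4-\rho_0^2)^{1/2}$. We claim that

$$\kappa\sum_iF(U_i,\rho)\le\kappa\left[\frac{U_0^2}{32}+F(L-U_0,\rho_0)\right]=\begin{cases}0.7004,&\rho_0=1.14,\\0.6196,&\rho_0=1.25.\end{cases} \tag{A3}$$

If $U_1\le U_0$, this holds term by term. Otherwise lower $\rho$ to $\rho_0$. Beyond the maximum of $F$, the slope $|\partial_UF|$ has a single peak, at $U=1.28\rho_0<\lambda$. For both values of $\rho_0$ it is larger at $U_0$ than at $\lambda$. The sum therefore decreases as $U_1$ goes from $U_0$ to $\lambda$, which proves the claim.

### 3. The remainder near the bond

We estimate $\Delta$ in two regions:

$$\Omega:\ \rho\le1.25,\ |u|\le0.44;\qquad \Omega':\ \rho\le0.87,\ |u|\le0.2 .$$

The Mn rows parallel to the bond lie at $v=jW$ and are shifted along $u$ by $js$, with $W=3.9857$ and $s=0.1504$. Put $q=2\pi/L$ and $\rho_j^2=(v-jW)^2+z^2$. Up to a constant, row $j$ contributes

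$$-\frac2L\ln\rho_j+\frac4L\sum_{t\ge1}(-1)^tK_0(tq\rho_j)\cos[tq(u-js)]$$

to the sum in Eq. (1). We apply

$$\partial_x\partial_y=\tfrac12\sin2\varphi\,(\partial_u^2-\partial_v^2)+\cos2\varphi\,\partial_u\partial_v$$

and split $-\Delta=b_1+b_2+b_3+b_4$ as follows.

*Other ions of row 0.* These terms have the form (A2). At $u=0$, $\kappa\sum U^{-3}=0.0704$. In $\Omega$ this sum grows by at most 3.3%, so $b_1\le0.073$. In $\Omega'$, $U\ge5.78$, and the factor $(1-V^2/U^2)(U/r)^5$ exceeds 0.91. Thus $b_1\ge0.064$.

*Logarithmic terms of the other rows.* These give

$$b_2=-\frac{m\sin2\varphi}{L}\,\mathrm{Re}\sum_{j\ne0}\frac1{(v+iz-jW)^2}=-0.1862-0.02314(v^2-z^2)+\delta_2 .$$

The power series shows that $|\delta_2|\le0.0027\rho^4$ in $\Omega$.

*Bessel terms of the other rows.* With $\xi=tq\rho_j$, $c_j=(v-jW)/\rho_j$ and $\psi=tq(u-js)$, each term is

$$(-1)^{t+1}8.932\,t^2\left\{\frac{\sin2\varphi}2\Big[(1+c_j^2)K_0+(2c_j^2-1)\frac{K_1}{\xi}\Big]\cos\psi-\cos2\varphi\,c_jK_1\sin\psi\right\}.$$

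Its modulus is at most $t^2N(\xi)$, where $N=8.932(K_0+K_1/2\xi)$.

The majorant $\sum_{j\ne0,t}t^2N(tq|v-jW|)$ is convex in $v^2$, because $N$ is completely monotone. It equals 0.018 at $v=0$ and 0.084 at $|v|=1.25$. Hence $b_3\le0.019+0.043v^2$ in $\Omega$.

In $\Omega'$ the two terms with $t=1$, $j=\pm1$ have $|\psi|<0.56$, $c_j^2>0.92$ and $\rho_j<W\mp v+0.122$. Each exceeds $0.78N(\xi)$. By convexity their sum exceeds $1.56N(6.47)>0.011$. All other terms total less than 0.001, so $b_3\ge0.010$.

*Other layers.* The plane sum gives

$$b_4=-\frac{16\pi m}{A}\sum_{h,k>0}\frac{G_xG_y}{G}\,\frac{\cosh Gz}{e^{Gd}+1}\sin G_xx\,\sin G_yy=-P+\delta_4,$$

where the leading term is

$$P=0.0106\,[\cos(qu-0.059v)+\cos1.576v]\cosh1.576z .$$

The other terms give $|\delta_4|\le0.0042$ in $\Omega$ and $|\delta_4|\le0.0013$ in $\Omega'$. Also $P>0$ in $\Omega$, and $P\le0.0213+0.0311z^2$ in $\Omega'$.

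Adding the four contributions,

$$\Delta\ge0.047+P\quad\text{in }\Omega, \tag{A4}$$

$$\Delta\le0.137+0.024v^2+0.008z^2\quad\text{in }\Omega'. \tag{A5}$$

The same decomposition, with $\partial_y^2$ for $B_b$, gives the fields quoted in Sec. III A 2. At $\mathcal E$ the parts are:

| | pair | row 0 | logarithmic | Bessel | other layers | total |
|---|---|---|---|---|---|---|
| $B_a$ | 0.784 | 0.067 | −0.202 | 0.037 | −0.014 | 0.672 |
| $B_b$ | 0.391 | 0.026 | 0.195 | −0.011 | −0.008 | 0.593 |

## APPENDIX B: STERIC BOUNDS

### 1. Proof of Result 1

The glide symmetry reduces the mirror plane to $|x|\le a/4$, $|y|\le b/2$, where $\cos X\ge0$. A La ion sits at $(0.053,-2.578)$. Since $B_c$ is odd in $y$, it suffices to show that $B_c\ge0.625$ implies

$$(|x|+0.053)^2+(2.578-y)^2<2.1^2. \tag{B1}$$

For $y\le0$ the leading term of Eq. (3) is nonpositive, and the others total less than 0.33. For $|x|\ge0.90$, bounding the terms separately gives $B_c<0.54$. We may thus assume $y>0$ and $|x|<0.90$.

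For $0\le Y\le\pi/4$, the explicit part of Eq. (3) increases with both $Y$ and $\cos X$. Its values at

$$(|x|,y)=(0,0.51),\quad(0.30,0.57),\quad(0.55,0.71)$$

are 0.596, 0.601 and 0.576. Adding $\delta$ leaves each below 0.625.

Hence $y>0.51$ for $|x|\le0.30$, $y>0.57$ for $0.30\le|x|\le0.55$, and $y>0.71$ for $0.55\le|x|\le0.90$. Each case satisfies (B1). ∎

### 2. Proof of Result 3

We work in the box of Appendix A. By (S1),

$$|u|\le\lambda-\sqrt{4-\rho^2}. \tag{B2}$$

**Step 1: $\rho<1.14$.** Eqs. (A1) and (A3) exclude $\rho\ge1.25$. For $1.14\le\rho\le1.25$ the muon is in $\Omega$. Eqs. (A2)–(A4) then give

$$B_a\le0.7004-0.047-P-Q,\qquad Q=\kappa\sum_iV_i^2/r_i^5 .$$

If $|v|\ge0.58$, then $|V_i|>0.486$ and $\sum r_i^{-5}>0.0254$, so $Q>0.032$. If $|v|\le0.58$, then $|z|>0.98$, so $P>0.035$. Either way $B_a<0.625$, a contradiction.

It follows that $|u|\le0.351$ and that the muon is within 1.2 Å of the bond midpoint. All oxygens except the bridging one are at least 2.52 Å from that point. By (S3), the muon is bound to the bridging oxygen.

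**Step 2: the inner side.** Introduce

$$\sigma=0.738v+0.675z,\qquad \tau=-0.675v+0.738z .$$

In the coordinates $(u,\sigma,\tau)$ the oxygen is at $(0.137,0.463,0)$. Two La ions are at $(0.101,0.001,2.595)$ and $(-0.174,0.055,-2.646)$. Conditions (S2) and (S3) imply

$$0.927\sigma\le\rho^2+u^2+0.275|u|-0.766, \tag{B3}$$

$$(\sigma-0.463)^2+\tau^2\le1.44, \tag{B4}$$

$$\begin{aligned}5.19\tau&\le\rho^2+u^2+0.21|u|+2.34,\\-5.29\tau&\le\rho^2+u^2+0.35|u|+2.63-0.11\sigma.\end{aligned} \tag{B5}$$

Suppose $\sigma\ge0$. Step 1 and (B5) give $|\tau|\le0.79$. Then (B3) gives both $\sigma\le0.813$ and

$$\sigma^2-0.927\sigma+0.078\ge0 .$$

The roots are 0.094 and 0.833, so $\sigma<0.1$. Hence $\rho^2<0.635$ and, by (B2), $|u|<0.161$. The right side of (B3) is now negative, a contradiction. Thus $\sigma<0$.

By (B4), $\sigma\ge-0.74$, so (B5) gives $|\tau|\le0.81$. Eqs. (B4) and (B2) then yield $\rho^2\le0.835$ and $|u|\le0.216$. A second use of (B5), (B4) and (B2) gives

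$$-0.70\le\tau\le0.63,\qquad\rho^2\le0.752,\qquad|u|<0.2 . \tag{B6}$$

This proves part (a), and places the muon in $\Omega'$.

**Step 3: the pocket.** Suppose $v\ge-0.60$. From $\sigma<0$ and (B6), also $v<0.48$. Rewrite Eq. (A2) as

$$\Pi=\tfrac32m\sin2\varphi\sum_i\frac{U_i^2-v^2}{r_i^5}+3m\cos2\varphi\;v\left(\frac{U_1}{r_1^5}-\frac{U_2}{r_2^5}\right).$$

Each term of the first sum is convex in $U_i$. Indeed its second derivative is at least $U^2(12U^2-21\rho^2-30v^2)/r^9$, which is positive here. The sum is therefore smallest at $u=0$.

The last term has modulus at most $0.021|v|$, because $|\partial_U(U/r^5)|\le4/r^5\le1/8$. With (A5),

$$B_a\ge\frac{10.759(\lambda^2-v^2)}{(\lambda^2+\rho^2)^{5/2}}-0.137-0.024v^2-0.008\rho^2-0.021|v| .$$

The right side decreases with $|v|$ and with $\rho$. Eqs. (B4) and (B6), together with $\sigma<0$, bound $\rho$ in each range of $v$:

| range of $v$ | $\rho^2$ at most | $B_a$ at least |
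|---|---|---|
| 0.20 to 0.48 | 0.63 | 0.727 |
| −0.20 to 0.20 | 0.752 | 0.722 |
| −0.45 to −0.20 | 0.62 | 0.739 |
| −0.60 to −0.45 | 0.55 | 0.729 |

Every case contradicts $B_a\le0.72$, so $v<-0.60$. Eq. (B4) then gives $v>-0.86$ and $z>-0.44$, while $\tau\le0.63$ gives $z<0.31$. This is Eq. (4). ∎
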